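# A short proof of magnetic norm inflation for viscous non-resistive MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wang recently proved that viscous, non-resistive MHD on $\mathbb R^d$, $d\in\{2,3\}$, has magnetic norm inflation with small velocity in $H^q\times H^s$ whenever $s>d/2$ and $q<s-1$. We deduce this theorem from the classical energy estimate and Taylor's formula in time. The proof uses no Littlewood–Paley theory, no parabolic smoothing and no comparison solution. The same argument gives norm inflation at every point of the data space.

## 1. Introduction

Let $d\in\{2,3\}$, and consider on $\mathbb R^d$ the system

$$
\begin{aligned}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p&=B\cdot\nabla B,\\
\partial_tB+u\cdot\nabla B&=B\cdot\nabla u,\\
\operatorname{div}u=\operatorname{div}B&=0,\qquad (u,B)|_{t=0}=(u_0,B_0).
\end{aligned}
\tag{1}
$$

All fields are real. For divergence-free Schwartz data, $T_{\max}=T_{\max}(u_0,B_0)$ denotes the lifespan of the classical solution (see Section 2). We give a new proof of the following result.

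**Theorem 1** (Wang [11, Theorem 1.1]). *Let $s>d/2$ and $q<s-1$. For every $\varepsilon>0$ and $M>0$ there are divergence-free Schwartz fields $u_0,B_0$ and a time $0<T<\min\{\varepsilon,T_{\max}(u_0,B_0)\}$ such that*

$$
\|u_0\|_{H^q}+\|B_0\|_{H^s}<\varepsilon,\qquad
\sup_{0\le t\le T}\|u(t)\|_{H^q}<\varepsilon,\qquad
\|B(T)\|_{H^s}>M .
$$

### Previous results

For $s>d/2$, Fefferman, McCormick, Robinson and Rodrigo proved local existence and uniqueness in $H^s\times H^s$ [4], and then in $H^{s-1+\delta}\times H^s$ for $0<\delta<1$ [5]. Li [8] reached $H^{s-1}\times H^s$, so the range of $q$ in Theorem 1 is sharp.

Chen, Nie and Ye [3] proved magnetic norm inflation in $H^{d/2-1}\times H^{d/2}$. Wan, Ye and Yin [10] treated $H^\sigma\times H^{\sigma+1}$ for $d=3$ and $0<\sigma<1/2$. Ban, Guo and Guo [1] treated $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$.

To our knowledge, the only previous proof of Theorem 1 is the one in [11]. It rests on endpoint and tame product, transport and heat estimates in Besov and Chemin–Lerner spaces. It controls a reference solution by one bootstrap and the perturbation of that solution by a second. It then proves higher-order bounds for continuation, and estimates a remainder equation with seven source terms.

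### What is new

As in [11], we take a velocity packet at frequency $K\gg1$, a fixed low-frequency magnetic field, and a time $T=\tau K^{-2}$. The growth comes from the low–high interaction in $B\cdot\nabla u$, identified in [3]. Deducing ill-posedness from a dominant quadratic term is a familiar strategy; see for example [2, 6].

Our contribution is to replace the nonlinear analysis of [11] by two observations. We may assume $q>d/2-1$.

1. **Inflation occurs within the classical hyperbolic lifespan.** The data have size $O(K^2)$ in $H^{q+2}$, and $q+2>d/2+1$. The ordinary energy estimate, with the viscous term discarded, therefore controls the solution for a time of order $K^{-2}$. It also gives $\|\partial_t(u,B)\|_{H^q}=O(K^2)$.

2. **The error only has to be estimated on one unit ball of frequencies.** There we can use a pointwise bound: the Fourier transform of a product of two $H^q$ functions is $O(|\xi|^{-q})$, by Cauchy–Schwarz. This gives $\partial_t^2\widehat B=O(K^{3-q})$ on the ball, while $\partial_t\widehat B(0)$ is explicit and has size $K^{1-q}$. Taylor's formula finishes the proof.

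Apart from elementary properties of Sobolev spaces, the only result we quote is the local existence theorem that defines $T_{\max}$. Section 2 recalls it and, for completeness, proves the classical energy estimate. Section 3 proves Theorem 1.

The method needs no smallness of the data. In Section 4 we use this to prove a stronger statement that is not in [11]: norm inflation occurs at every divergence-free point of $H^q\times H^s$.

### Notation

The Fourier transform $\widehat f=\mathcal Ff$ is unitary, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\|f\|_{H^\sigma}=\|\langle\xi\rangle^\sigma\widehat f\|_{L^2}$. Subscripts $j\ge1$ denote components. We put $z=(u,B)$ and $z_0=(u_0,B_0)$. With the Leray projector $\mathbb P$, which is bounded on every $H^\sigma$, system (1) reads

$$
\partial_tu=\Delta u+\mathbb P\sum_j\partial_j(B_jB-u_ju),
\qquad
\partial_tB=\sum_j\partial_j(B_ju-u_jB).
\tag{2}
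$$

We write $\nabla^\perp=(-\partial_2,\partial_1)$ if $d=2$, and $\nabla^\perp=(-\partial_2,\partial_1,0)$ if $d=3$. For $K\ge2$ let

$$
D_K=\{\xi:|\xi-Ke_1|\le1\}.
$$

On this ball, $K/2\le\xi_1\le\langle\xi\rangle\le2K$.

## 2. Classical background

**Local existence** ([4, Theorem 1.1 and Section 3]). *Let $\ell>d/2$ be real. For every divergence-free $z_0\in H^\ell$, system (1) has a unique solution $z\in C([0,T_*];H^\ell)$, where $T_*>0$ depends only on $d$, $\ell$ and an upper bound for $\|z_0\|_{H^\ell}$.*

The solution therefore extends to a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|z(t)\|_{H^\ell}$ is unbounded on that interval. We use this only for $\ell>d/2+1$.

The next lemma is the standard energy estimate. It is usually derived from the Kato–Ponce inequality [7]. We give a direct Fourier proof, similar to the commutator argument in [4, Section 2].

**Lemma 2.** *Let $\ell>d/2+1$, and let $z_0$ be divergence-free and Schwartz. For every $\sigma\ge0$ there is $C=C(d,\ell,\sigma)$ such that*

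$$
\|z(t)\|_{H^\sigma}\le\|z_0\|_{H^\sigma}\exp\Big(C\int_0^t\|z(t')\|_{H^\ell}\,dt'\Big),
\qquad 0\le t<T_{\max}.
\tag{3}
$$

*Moreover, $z\in C^1([0,T_{\max});H^\sigma)$ for every $\sigma$, and $T_{\max}$ does not depend on $\ell$.*

*Proof.* For $N\ge1$, let $\Lambda$ be the Fourier multiplier with the bounded symbol $m(\xi)=\min\{\langle\xi\rangle,N\}^\sigma$. Uniformly in $N$,

$$
|m(\zeta+\theta)-m(\zeta)|\,|\zeta|\le C\big(|\theta|\,m(\zeta)+m(\theta)\,|\zeta|\big).
$$

Indeed, if $|\theta|\le|\zeta|/2$, integrate the bound $|\nabla m(\xi)|\le\sigma m(\xi)/\langle\xi\rangle$ along the segment from $\zeta$ to $\zeta+\theta$. Otherwise, both $m(\zeta+\theta)$ and $m(\zeta)$ are at most $3^\sigma m(\theta)$.

By Plancherel's theorem and Young's convolution inequality, it follows that for $v,w\in\{u,B\}$,

$$
\|\Lambda(v\cdot\nabla w)-v\cdot\nabla\Lambda w\|_{L^2}
\le C\big\||\xi|\,\widehat z\,\big\|_{L^1}\|\Lambda z\|_{L^2}
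\le C\|z\|_{H^\ell}\|\Lambda z\|_{L^2}.
$$

The last step is Cauchy–Schwarz, using $\ell>d/2+1$.

Since $\ell>2$, (2) shows that $z$ is $C^1$ in time with values in $L^2$. Apply $\Lambda$ to (1) and take the $L^2$ inner product with $\Lambda z$. The pressure drops out, and the viscous term has a favorable sign. Up to the commutators just estimated, the nonlinear terms sum to

$$
\int\Big(B\cdot\nabla(\Lambda u\cdot\Lambda B)-\tfrac12\,u\cdot\nabla|\Lambda z|^2\Big)dx=0 .
$$

Hence $\frac{d}{dt}\|\Lambda z\|_{L^2}^2\le C\|z\|_{H^\ell}\|\Lambda z\|_{L^2}^2$. Gronwall's inequality and the limit $N\to\infty$ give (3).

Thus $z$ is locally bounded on $[0,T_{\max})$ in every $H^\sigma$. It is then continuous in every $H^\sigma$ by interpolation, and $C^1$ by (2). By uniqueness, $T_{\max}$ does not depend on $\ell$. ∎

## 3. Proof of Theorem 1

The following lemma contains all the control of the nonlinear solution that we need.

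**Lemma 3.** *Let $q>d/2-1$ and $R>0$. There are $\tau_0,C_0>0$, depending only on $d,q,R$, with the following property. Suppose that $K\ge2$ and that $z_0$ is a divergence-free Schwartz datum with*

$$
\|z_0\|_{H^q}\le R,\qquad \|z_0\|_{H^{q+2}}\le RK^2 .
\tag{4}
$$

*If $0<\tau\le\tau_0$ and $T=\tau K^{-2}$, then $T<T_{\max}$, and*

$$
\sup_{0\le t\le T}\|z(t)-z_0\|_{H^q}\le C_0\tau,
\tag{5}
$$

$$
\big\|\widehat B(T)-\widehat B_0-T\,\partial_t\widehat B(0)\big\|_{L^2(D_K)}\le C_0\tau^2K^{-1-q}.
\tag{6}
$$

*Proof.* All constants depend only on $d,q,R$.

*Lifespan.* Use (3) with $\ell=q+2$ and $\sigma\in\{q,q+2\}$, and let $C_1>0$ be a constant valid in both cases. The function $A(t)=\int_0^t\|z\|_{H^{q+2}}\,dt'$ satisfies $A'\le RK^2e^{C_1A}$. Hence $e^{-C_1A(t)}\ge1-C_1RK^2t$. Put $\tau_0=1/(2C_1R)$. For $t<T_{\max}$ with $t\le\tau_0K^{-2}$ we get $e^{C_1A(t)}\le2$, so

$$
\|z(t)\|_{H^q}\le2R,\qquad\|z(t)\|_{H^{q+2}}\le2RK^2 .
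$$

In particular, $T_{\max}>\tau_0K^{-2}\ge T$.

*First time derivative.* Since $q+1>d/2$, the space $H^{q+1}$ is an algebra. By (2) and interpolation, on $[0,T]$ we have

$$
\|\partial_tz\|_{H^q}\le\|z\|_{H^{q+2}}+C\|z\|_{H^{q+1}}^2
\le\big(1+C\|z\|_{H^q}\big)\|z\|_{H^{q+2}}\le CK^2 .
$$

Integrating in time gives (5).

*Second time derivative.* Since $q>0$, we have $\langle\xi\rangle^q\le C\langle\xi-\zeta\rangle^q\langle\zeta\rangle^q$. Cauchy–Schwarz in the convolution $\widehat f*\widehat h$ then gives

$$
|\widehat{fh}(\xi)|\le C\langle\xi\rangle^{-q}\|f\|_{H^q}\|h\|_{H^q}\qquad\text{for every }\xi .
$$

By Lemma 2 and (2), $B\in C^2([0,T];L^2)$ and $\partial_t^2B=\sum_j\partial_j\partial_t(B_ju-u_jB)$. Each term of $\partial_t(B_ju-u_jB)$ is a component of $z$ times a component of $\partial_tz$. Therefore, for $t\le T$ and $\xi\in D_K$,

$$
|\partial_t^2\widehat B(t,\xi)|\le C\langle\xi\rangle^{1-q}\|z\|_{H^q}\|\partial_tz\|_{H^q}\le CK^{3-q}.
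$$

The volume of $D_K$ does not depend on $K$. By Taylor's formula, the left side of (6) is at most $CT^2K^{3-q}=C\tau^2K^{-1-q}$. ∎

*Proof of Theorem 1.* Increasing $q$ strengthens the conclusion. Since $s>d/2$, we may therefore assume $d/2-1<q<s-1$.

**The data.** Let $\phi\ne0$ be a real Schwartz function with $\widehat\phi$ supported in $\{|\xi|\le1/2\}$. For $K\ge2$ set

$$
B_0=\nabla^\perp\phi,\qquad u_0=K^{-q-1}\,\nabla^\perp\big(\phi\sin Kx_1\big).
$$

These fields are real, divergence-free and Schwartz. Since $\langle\xi\rangle\le2K$ on the support of $\widehat u_0$,

$$
\|u_0\|_{H^\sigma}\le2^{\sigma+1}K^{\sigma-q}\|\phi\|_{L^2}\qquad(\sigma\ge0).
$$

Multiply $\phi$ by a small constant so that $\|u_0\|_{H^q}+\|B_0\|_{H^s}<\varepsilon/2$ for all $K\ge2$. From now on $\phi$ is fixed. Then (4) holds with some $R$ independent of $K$. Let $\tau_0,C_0$ be the constants from Lemma 3.

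**The initial time derivative.** We have

$$
u_0=K^{-q}\phi\cos(Kx_1)\,e_2+K^{-q-1}\sin(Kx_1)\,B_0 .
$$

The second term is parallel to $B_0$, so it cancels in $B_1u_2-u_1B_2$. If $d=3$, the third components of the data vanish. Hence, at $t=0$, (2) gives

$$
\partial_tB_2=\partial_1(B_1u_2-u_1B_2)=K^{-q}\,\partial_1\big(g\cos Kx_1\big),
\qquad g:=-\phi\,\partial_2\phi .
$$

The function $g=-\frac12\partial_2(\phi^2)$ is not identically zero, because $\phi^2$ is a nonzero Schwartz function. Its Fourier transform is supported in the unit ball. So for $\xi\in D_K$,

$$
\partial_t\widehat B_2(0,\xi)=\tfrac i2\,K^{-q}\,\xi_1\,\widehat g(\xi-Ke_1).
$$

Since $\xi_1\ge K/2$ on $D_K$, we obtain, with $\gamma=\|g\|_{L^2}/8>0$,

$$
\|\partial_t\widehat B(0)\|_{L^2(D_K)}\ge2\gamma K^{1-q}.
\tag{7}
$$

**Conclusion.** Fix $\tau\in(0,\tau_0]$, independent of $K$, with $C_0\tau\le\min\{\gamma,\varepsilon/2\}$. Put $T=\tau K^{-2}$. Then $T<T_{\max}$, and (5) gives

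$$
\sup_{0\le t\le T}\|u(t)\|_{H^q}\le\|u_0\|_{H^q}+\varepsilon/2<\varepsilon .
$$

Since $\widehat B_0=0$ on $D_K$, (6) and (7) give

$$
\|\widehat B(T)\|_{L^2(D_K)}\ge(2\gamma-C_0\tau)\,\tau K^{-1-q}\ge\gamma\tau K^{-1-q}.
$$

Therefore

$$
\|B(T)\|_{H^s}\ge(K/2)^s\,\|\widehat B(T)\|_{L^2(D_K)}\ge2^{-s}\gamma\tau\,K^{s-1-q}.
$$

The exponent $s-1-q$ is positive. For large $K$ the right side exceeds $M$, and $T<\varepsilon$. ∎

## 4. Norm inflation at every datum

This section is not needed for Theorem 1. Let $\mathcal X_{q,s}$ be the space of divergence-free pairs in $H^q\times H^s$. For the notion of norm inflation at general data, see Oh [9] and the work of Xia cited there.

**Theorem 4.** *Let $s>d/2$, $q<s-1$ and $(v,b)\in\mathcal X_{q,s}$. For every $\varepsilon,M>0$ there are divergence-free Schwartz fields $u_0,B_0$ and a time $0<T<\min\{\varepsilon,T_{\max}(u_0,B_0)\}$ such that*

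$$
\|u_0-v\|_{H^q}+\|B_0-b\|_{H^s}<\varepsilon,\qquad
\sup_{0\le t\le T}\|u(t)-v\|_{H^q}<\varepsilon,\qquad
\|B(T)\|_{H^s}>M .
$$

*If $v$ and $b$ are Schwartz and $b\ne0$, one can take $B_0=b$.*

*Proof.* Divergence-free Schwartz pairs with $b\ne0$ are dense in $\mathcal X_{q,s}$, so it suffices to prove the last assertion. As before, we may then assume $q>d/2-1$. After permuting the coordinates, we may also assume $b_1\not\equiv0$.

For $\eta>0$ put $\phi=\eta b_1$, and take $(u_0,B_0)=(v+w,b)$, where

$$
w=K^{-q-1}\nabla^\perp(\phi\sin Kx_1)=K^{-q}\phi\cos(Kx_1)\,e_2+K^{-q-1}\sin(Kx_1)\nabla^\perp\phi .
$$

Since $\langle\xi\pm Ke_1\rangle\le2K\langle\xi\rangle$, we have $\|w\|_{H^\sigma}\le2^{\sigma+1}K^{\sigma-q}\|\phi\|_{H^{\sigma+1}}$ for $\sigma\ge0$. Fix $\eta$ so that $\|w\|_{H^q}<\varepsilon/2$ for all $K\ge2$. Then (4) holds with $R$ independent of $K$.

By (2),

$$
\partial_t\widehat B_2(0,\xi)=i\sum_j\xi_j\,\mathcal F\big(b_j(v+w)_2-(v+w)_jb_2\big)(\xi).
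$$

We use the bound $|\widehat{fh}|\le\|f\|_{L^2}\|h\|_{L^2}$. Uniformly on $D_K$, the following contributions are $O(K^{-q})$:

- the terms containing $v$, which form a fixed Schwartz function of $\xi$;
- the terms containing the second part of $w$, since that part is $O(K^{-q-1})$ in $L^2$ and $|\xi|\le2K$;
- the terms with $j\ne1$ containing the first part of $w$, since that part is $O(K^{-q})$ in $L^2$ and $|\xi_j|\le1$.

What remains is $i\xi_1K^{-q}\mathcal F(g\cos Kx_1)$, where now $g=\eta b_1^2$. On $D_K$, the function $\widehat g(\xi+Ke_1)$ decays faster than any power of $K$. Thus

$$
\partial_t\widehat B_2(0,\xi)=\tfrac i2\,K^{-q}\,\xi_1\,\widehat g(\xi-Ke_1)+O(K^{-q})\qquad(\xi\in D_K).
$$

Since $\widehat g$ is continuous and $\widehat g(0)>0$, (7) holds for some $\gamma>0$ and all large $K$.

Choose $\tau$ and $T$ as in Section 3. Then (5) gives $\sup_{t\le T}\|u(t)-v\|_{H^q}<\varepsilon$. From (6) and (7),

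$$
\|B(T)-b\|_{H^s}\ge2^{-s}\gamma\tau K^{s-1-q}.
$$

Taking $K$ large completes the proof. ∎

**Corollary 5.** *Let $s>d/2$, $q<s-1$ and $T_0>0$, and let $\mathcal U\subset\mathcal X_{q,s}$ be open. Suppose that $\Phi:\mathcal U\to C([0,T_0];\mathcal X_{q,s})$ agrees with the classical solution for every Schwartz datum $z_0\in\mathcal U$ and all $0\le t<\min\{T_0,T_{\max}(z_0)\}$. Then $\Phi$ is discontinuous at every point of $\mathcal U$.*

*Proof.* Apply Theorem 4 with arbitrarily small $\varepsilon<T_0$ and arbitrarily large $M$. It shows that $\Phi$ is unbounded on every neighborhood of every point of $\mathcal U$. ∎

Discontinuity at the origin is [11, Corollary 1.2].
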